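\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\title{A short construction of the model category of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\Di}{\mathbf{D}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Ip}{I^{gl}_+}
\newcommand{\Jg}{J^{gl}}
\newcommand{\inj}{\textup{-inj}}
\newcommand{\cof}{\textup{-cof}}
\newcommand{\cell}{\textup{-cell}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Glob}{Glob}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\card}{card}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
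\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\begin{abstract}
We give a short proof of Gaucher's theorem that flows over compactly
generated spaces form a cofibrantly generated model category, with all
objects fibrant, in which homotopy equivalence of cofibrant objects is
S-homotopy equivalence. The point-set analysis of colimits of flows is
replaced by one observation: the execution paths of any flow embed in
a contractible topological semigroup.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Flows as a model of concurrency}

In the geometric approach to concurrency \cite{DAT}, the executions of
a system are the points of a topological space, and two executions are
equivalent when one can be deformed into the other. P.~Gaucher's
\emph{flows} \cite{G03} retain only the states of the system, the
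spaces of executions between them, and the concatenation of
executions. The main theorem of \cite{G03} (Theorem~19.7 there) puts
on the category of flows a cofibrantly generated model structure whose
homotopy relation, on cofibrant flows, is the spatial deformation
relation called \emph{S-homotopy}.

The obstacle to proving this theorem is that colimits of flows create
new execution paths, whose topology is hard to control. It is met twice
in \cite{G03}. First, the small object argument needs to know that
attaching a cell induces an inclusion of path spaces. This is reached
in Sections~5--11 of that paper, by way of a closed monoidal structure
on an auxiliary category, a decomposition of flows into globes, a
cylinder functor, a homotopy extension property and a study of mapping
cylinders. Second, attaching a trivial cell must be a weak
equivalence. This is deduced in Section~15 from an explicit computation
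of pushouts, which Gaucher later corrected using Reedy categories
\cite{Gproper}.

The simplest construction known to us is the one of \cite{Grev}. It
removes the second difficulty by means of a path functor and a theorem
of V.~Isaev \cite{Isaev}. The first difficulty is avoided there by
replacing compactly generated spaces with a locally presentable
category of spaces, in which smallness is automatic. The construction
of \cite{Gsix}, by bifibrations and accessible model structures, makes
the same change. For the theorem as originally stated,
\cite[Section~5]{Grev} refers back to the smallness proof of
\cite{G03}, and records that no way around its difficult topological
arguments is known.

This paper gives such a way, and with it a complete proof of the
original theorem in which no pushout of flows is ever computed. The
idea is as follows. Given a flow $A$, declare the product of two
non-composable paths to be zero, and take the cone on the resulting
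semigroup. One obtains a flow $\Gamma A$ with one state, whose path
space is contractible and contains that of $A$ as a subspace. Such a
flow is injective with respect to all cofibrations. So $A\to\Gamma A$
factors through every cofibration $A\to X$, which therefore induces an
inclusion of path spaces. The rest of the proof needs only textbook
facts; in particular it uses neither Isaev's theorem nor local
presentability.

\section{Outline of the paper}

Section~\ref{s:flows} recalls the category of flows and
Section~\ref{s:homotopy} expresses S-homotopy by a path functor.
Section~\ref{s:reminder} states the results on model categories that
we use. Section~\ref{s:fib} identifies the fibrations and the trivial
fibrations. Section~\ref{s:cone} contains the cone argument, and
Section~\ref{s:small} deduces smallness from it.
Section~\ref{s:acyclic} treats the trivial cell complexes. The main
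theorem, Theorem~\ref{main}, is stated and assembled in
Section~\ref{s:model}.

\section{Warning}

The theorem and the basic notions about flows are due to Gaucher. No
result of his papers is assumed in the proof. The elementary
Propositions~\ref{colim}, \ref{path} and~\ref{fib} are essentially in
\cite{G03} and \cite{Grev}, and the counting argument of
Proposition~\ref{small} follows \cite[Proposition~11.5]{G03}; all are
proved again here. Section~\ref{s:acyclic} is D.~Quillen's path object
argument \cite[II.4]{Quillen} (see also \cite[Lemma~2.3]{SS}), which
also underlies \cite{Grev} and \cite{Gsix}.

What we believe to be new is the argument of Section~\ref{s:cone}. Its
ingredients are old. Adjoining a zero, collapsing an ideal and forming
a cone are classical operations on semigroups. Embeddings of
topological algebraic structures in connected or contractible ones go
back to \cite{HM} and \cite{BM}. Detecting monomorphisms by mapping to
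an injective object is a standard device.

\section{The category of flows}\label{s:flows}

\subsection{Compactly generated spaces}

As in \cite{G03}, a \emph{space} is a weak Hausdorff $k$-space, $\Top$
is the category of spaces, and products are taken in $\Top$. We write
$\Di^n$ for the $n$-disk and $\Sph^{n-1}$ for its boundary, with
$\Sph^{-1}=\varnothing$. LLP and RLP stand for left and right lifting
property. We use the following standard facts
(\cite[Appendix~A]{Lewis}, \cite[Section~2.4]{Hovey}).

\begin{enumerate}
\item[(T1)] $\Top$ is complete, cocomplete and cartesian closed, with
internal hom $\TOP(-,-)$. Sums are the ordinary ones, and limits are
the Kelleyfications of the ordinary ones. A subset $Z'$ of a space $Z$
becomes a space with the Kelleyfication of the relative topology, and
a map from a space to $Z'$ is then continuous if and only if it is
continuous as a map to $Z$.
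\item[(T2)] A product of two quotient maps is a quotient map. If $F$
is a nonempty closed subset of a space $Z$, then $Z/F$ with the
quotient topology is a space.
\item[(T3)] Weak homotopy equivalences have the 2-out-of-3 property
and are closed under retracts. A map has the RLP with respect to all
$\Sph^{n-1}\subset\Di^n$, $n\geq0$, if and only if it is both a Serre
fibration and a weak homotopy equivalence.
\end{enumerate}

An \emph{inclusion} is a homeomorphism onto a subset with the relative
topology. If $f$ and $g$ are continuous and $g\circ f$ is an inclusion,
then so is $f$, its inverse on its image being $(g\circ f)^{-1}\circ g$.

\subsection{Flows and globes}

\begin{defn}
A \emph{flow} $X$ is given by a discrete space $X^0$ of \emph{states},
a space $\P X$ of \emph{execution paths}, continuous source and target
maps $s,t:\P X\to X^0$, and a continuous associative composition
$x*y$, which is defined when $t(x)=s(y)$ and has source $s(x)$ and
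target $t(y)$. A morphism $f:X\to Y$ is a pair of continuous maps
$f^0:X^0\to Y^0$ and $\P f:\P X\to\P Y$ commuting with $s$, $t$ and
$*$. This defines the category $\Flow$.
\end{defn}

Since $X^0$ is discrete, $\P X$ is the disjoint sum of the spaces
$\P_{\alpha,\beta}X$ of paths with source $\alpha$ and target $\beta$.
A morphism $f$ induces maps
$\P_{\alpha,\beta}f:\P_{\alpha,\beta}X\to\P_{f(\alpha),f(\beta)}Y$. We
write $\card(X)$ for the cardinal of $X^0\sqcup\P X$.

Sets are viewed as flows without paths. A flow with one state is the
same thing as a semigroup in $\Top$. The terminal flow $\mathbf 1$ has
one state and one path. The \emph{globe} $\Glob(Z)$ of a space $Z$ has
two states $0,1$ and path space $Z$, all paths going from $0$ to $1$.
Thus a morphism $\Glob(Z)\to X$ amounts to two states $\alpha,\beta$
and a continuous map $Z\to\P_{\alpha,\beta}X$.

\begin{defn}
A morphism $f$ is \emph{synchronized} when $f^0$ is bijective. It is a
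\emph{weak S-homotopy equivalence} when, in addition, $\P f$ is a weak
homotopy equivalence. The class of these morphisms is denoted by $\cS$.
\end{defn}

\begin{nota}
With $C:\varnothing\to\{0\}$ and $R:\{0,1\}\to\{0\}$, put
\begin{align*}
\Ip&=\{\Glob(\Sph^{n-1})\to\Glob(\Di^n)\mid n\geq0\}\cup\{C,R\},\\
\Jg&=\{\Glob(\{0\}\times\Di^n)\to\Glob([0,1]\times\Di^n)\mid n\geq0\}.
\end{align*}
\end{nota}

\subsection{Limits and colimits}

\begin{prop}\label{colim}
All small limits and colimits exist in $\Flow$. If $X=\varinjlim X_i$,
then $X^0=\varinjlim X_i^0$, and every path of $X$ is a finite
composite of images of paths of the $X_i$.
\end{prop}

\begin{proof}
The limit of a diagram $(X_i)$ has the set $\varprojlim X_i^0$ as set
of states, and $\varprojlim\P_{\alpha_i,\beta_i}X_i$ as space of paths
from $(\alpha_i)$ to $(\beta_i)$, with componentwise composition.

Given a cocone $(X_i\to Y)$, let $Y'\subset Y$ consist of the images of
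the states of the $X_i$ and of the finite composites of images of their
paths. By (T1), $Y'$ is a flow through which the cocone factors.
Moreover $\card(Y')\leq\aleph_0+\sum_i\card(X_i)$, and up to isomorphism
there is only a set of flows satisfying this bound. So the constant
diagram functor, which preserves limits, satisfies the solution set
condition. By Freyd's adjoint functor theorem \cite[V.6]{ML} it has a
left adjoint, that is, colimits exist. If the cocone is a colimit, its
universal property gives a section of $Y'\to Y$, so every path of $Y$
lies in $Y'$.

Finally, the functor $X\mapsto X^0$ to sets preserves colimits because
it has a right adjoint, which sends a set $E$ to the flow with states
$E$ and exactly one path from any state to any state.
\end{proof}

\section{S-homotopy and the path functor}\label{s:homotopy}

\begin{defn}
An \emph{S-homotopy} between morphisms $f,g:X\to Y$ is a continuous map
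$H:[0,1]\times(X^0\sqcup\P X)\to Y^0\sqcup\P Y$ such that each $H(u,-)$
is a morphism of flows, $H(0,-)=f$ and $H(1,-)=g$. We then write
$f\sim_S g$. An \emph{S-homotopy equivalence} is a morphism $f:X\to Y$
admitting $g:Y\to X$ with $g\circ f\sim_S\Id_X$ and
$f\circ g\sim_S\Id_Y$.
\end{defn}

\begin{nota}
For a flow $Y$, let $\Path(Y)$ have states $Y^0$ and path space
$\TOP([0,1],\P Y)$. For $\gamma$ in this space, $s\circ\gamma$ and
$t\circ\gamma$ are constant, and their values are the source and the
target of $\gamma$. The composition is
$(\gamma*\delta)(u)=\gamma(u)*\delta(u)$; it is continuous by cartesian
closedness. Constant maps and evaluation at $0$ and $1$ factor the
diagonal as
\[
Y\xrightarrow{\ \tau\ }\Path(Y)\xrightarrow{\ \pi\ }Y\times Y.
\]
(The flow $\Path(Y)$ is denoted by $\{[0,1],Y\}_S$ in \cite{G03}.)
\end{nota}

\begin{prop}\label{path}\leavevmode
\begin{enumerate}
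\item One has $f\sim_S g$ if and only if $(f,g):X\to Y\times Y$ factors
through $\pi$.
\item An S-homotopy equivalence $f$ is synchronized and each
$\P_{\alpha,\beta}f$ is a homotopy equivalence. In particular $f\in\cS$.
\item One has $\tau\in\cS$, and $\P\pi$ is a Serre fibration.
\end{enumerate}
\end{prop}

\begin{proof}
An S-homotopy is constant on each state, since $[0,1]$ is connected and
$Y^0$ is discrete. The exponential law therefore identifies
S-homotopies with morphisms $X\to\Path(Y)$, which proves (1). For the
same reason, if $g$ is inverse to $f$ up to S-homotopy, then $g^0$ is
inverse to $f^0$ and the two S-homotopies preserve the summands
$\P_{\alpha,\beta}$. This proves (2).

The morphism $\tau$ is synchronized, and $\P\tau$ is a homotopy
equivalence because $[0,1]$ is contractible. The map $\P\pi$ is the
evaluation $\TOP([0,1],\P Y)\to\P Y\times\P Y$. Lifting it against
$\{0\}\times\Di^n\subset[0,1]\times\Di^n$ amounts to extending a map
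$E\times\Di^n\to\P Y$ to $[0,1]^2\times\Di^n$, where $E$ is the union of
three sides of the square. This is possible because $E$ is a retract of
the square.
\end{proof}

\section{Reminder about model categories}\label{s:reminder}

Let $I$ be a set of morphisms in a cocomplete category $\C$. The class
$I\inj$ consists of the morphisms with the RLP with respect to $I$, the
class $I\cof$ of those with the LLP with respect to $I\inj$, and the
class $I\cell$ of the transfinite compositions of pushouts of elements
of $I$. Like any class defined by an LLP, $I\cof$ is closed under
pushouts and transfinite compositions. Hence $I\cell\subset I\cof$.

A limit ordinal $\lambda$ is \emph{$\kappa$-filtered} if each of its
subsets of cardinal at most $\kappa$ has an upper bound less than
$\lambda$. An object $A$ is \emph{small} relative to a class of
morphisms if, for some cardinal $\kappa$, the map
\[
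\varinjlim_{\mu<\lambda}\C(A,X_\mu)\longrightarrow
\C\Bigl(A,\varinjlim_{\mu<\lambda}X_\mu\Bigr)
\]
is bijective for every $\kappa$-filtered $\lambda$ and every
$\lambda$-sequence $(X_\mu)$, continuous at limit ordinals, whose steps
$X_\mu\to X_{\mu+1}$ lie in this class.

\begin{thm}[Kan; {\cite[Theorem~2.1.19 and Proposition~2.1.18]{Hovey}}]
\label{kan}
Let $\C$ be complete and cocomplete, let $\W$ be a subcategory of $\C$,
and let $I,J$ be sets of morphisms. Assume that:
\begin{enumerate}
\item $\W$ has the 2-out-of-3 property and is closed under retracts;
\item the domains of $I$ and of $J$ are small relative to $I\cell$ and
$J\cell$ respectively;
\item $J\cell\subset I\cof\cap\W$;
\item $I\inj=J\inj\cap\W$.
\end{enumerate}
Then $\C$ has a model structure, cofibrantly generated by $I$ and $J$,
with weak equivalences $\W$, fibrations $J\inj$ and cofibrations
$I\cof$. The latter are the retracts of elements of $I\cell$.
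\end{thm}

\begin{prop}[{\cite[Corollary~1.2.6 and Proposition~1.2.8]{Hovey}}]
\label{htpy}
In a model category, let $X$ be cofibrant and $Y$ fibrant, and let
$Y\to Y'\to Y\times Y$ be any factorization of the diagonal as a weak
equivalence followed by a fibration. Left and right homotopy agree on
morphisms $X\to Y$, and $f,g$ are homotopic if and only if $(f,g)$
factors through $Y'\to Y\times Y$. Moreover, a morphism between objects
which are both cofibrant and fibrant is a weak equivalence if and only
if it is a homotopy equivalence.
\end{prop}

\section{$\Ip\inj=\Jg\inj\cap\cS$}\label{s:fib}

\begin{defn}
The \emph{fibrations} of flows are the elements of $\Jg\inj$, and the
\emph{cofibrations} are the elements of $\Ip\cof$.
\end{defn}

\begin{prop}\label{fib}\leavevmode
\begin{enumerate}
\item A morphism $f$ is a fibration exactly when $\P f$ is a Serre
fibration. In particular, $X\to\mathbf 1$ and
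$\pi:\Path(X)\to X\times X$ are fibrations for every flow $X$.
\item One has $\Ip\inj=\Jg\inj\cap\cS$. In particular
$\Jg\cell\subset\Jg\cof\subset\Ip\cof$.
\end{enumerate}
\end{prop}

\begin{proof}
By the description of the morphisms out of a globe, $f$ has the RLP
with respect to $\Glob(U)\to\Glob(V)$ if and only if every
$\P_{\alpha,\beta}f$ has the RLP with respect to $U\to V$.

So $f$ is a fibration if and only if every $\P_{\alpha,\beta}f$ is a
Serre fibration. The spaces $\{0\}\times\Di^n$ and $[0,1]\times\Di^n$
are nonempty and connected. Hence each lifting problem of $\P f$
against their inclusion takes place, along with its solutions, in a
single $\P_{\alpha,\beta}f$. This proves the first assertion of (1). The
second follows, using Proposition~\ref{path}(3) for $\pi$.

The RLP with respect to $C$ says that $f^0$ is surjective, and the RLP
with respect to $R$ that it is injective. By (T3), $f\in\Ip\inj$ if and
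only if $f$ is synchronized and every $\P_{\alpha,\beta}f$ is a Serre
fibration and a weak homotopy equivalence. When $f$ is synchronized,
$\P f$ is the disjoint sum of the $\P_{\alpha,\beta}f$, so it is a weak
homotopy equivalence if and only if they all are. This proves (2).
\end{proof}

\section{The cone of a flow}\label{s:cone}

\begin{prop}\label{cone}
For every flow $A$ there exist a flow $\Gamma A$, with one state and a
contractible path space, and a morphism $j:A\to\Gamma A$ such that
$\P j$ is a closed inclusion.
\end{prop}

\begin{proof}
On $M=\P A\sqcup\{o\}$, define
\[
xy=\begin{cases}
x*y&\text{if $x,y\in\P A$ and $t(x)=s(y)$,}\\
o&\text{otherwise.}
\end{cases}
\]
This product is continuous, because the composable pairs form an open
and closed subset of $M\times M$. It is associative: $(xy)z$ and $x(yz)$
both equal $x*y*z$ when the latter is defined, and both equal $o$
otherwise. So $N=M\times[0,1]$ is a semigroup in $\Top$ for
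$(x,u)(y,v)=(xy,uv)$, and
\[
F=\{(x,u)\in N\mid x=o\text{ or }u=0\}
\]
is a nonempty closed two-sided ideal. Let $q:N\to N/F$ be the quotient
map. Since $F$ is an ideal, the product descends to $N/F$. By (T2),
$N/F$ is a space and $q\times q$ is a quotient map, so this product is
continuous. Let $\Gamma A$ be the resulting flow with one state.

The map $(v,q(x,u))\mapsto q(x,uv)$ is well defined on
$[0,1]\times N/F$, and it is continuous because $\Id\times q$ is a
quotient map. It is constant for $v=0$ and the identity for $v=1$. So
$N/F$ is contractible.

Let $j$ send every state to the only state, and a path $x$ to $q(x,1)$.
This is a morphism of flows, injective on paths. If $K\subset\P A$ is
closed, then $q^{-1}(j(K))=K\times\{1\}$ is closed in $N$, so $j(K)$ is
closed. Hence $\P j$ is a closed inclusion.
\end{proof}

\begin{thm}\label{incl}
If $i:A\to X$ is a cofibration, then $\P i$ is a closed inclusion.
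\end{thm}

\begin{proof}
The morphism $\Gamma A\to\mathbf 1$ is a fibration and belongs to $\cS$.
By Proposition~\ref{fib} it belongs to $\Ip\inj$, so there is a lift $r$
in the square
\[
\xymatrix{
A\ar[r]^-{j}\ar[d]_-{i}&\Gamma A\ar[d]\\
X\ar[r]\ar@{-->}[ru]^-{r}&\mathbf 1.}
\]
Since $\P r\circ\P i=\P j$ is an inclusion, so is $\P i$.

It remains to see that the image is closed, although this will not be
used below. The subset $B=(\P r)^{-1}(j(\P A))$ is closed in $\P X$, and
the image of $\P i$ is the set of fixed points of the continuous map
$\P i\circ(\P j)^{-1}\circ\P r:B\to B$. This set is closed because the
diagonal of a weak Hausdorff $k$-space is closed.
\end{proof}

\section{Smallness argument}\label{s:small}

\begin{prop}\label{small}
Every flow $A$ is small relative to the cofibrations.
\end{prop}

\begin{proof}
Let $\kappa=\aleph_0+\card(A)$, let $\lambda$ be $\kappa$-filtered, and
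let $(X_\mu)_{\mu<\lambda}$ be a $\lambda$-sequence of cofibrations with
colimit $X$. Each $X_\mu\to X$ is a transfinite composition of
cofibrations, hence a cofibration. By Theorem~\ref{incl} we may regard
the $\P X_\mu$ as an increasing family of subspaces of $\P X$.

By Proposition~\ref{colim}, $X^0=\varinjlim X_\mu^0$. So every state of
$X$ comes from some stage, and two states of $X_\mu$ with the same image
in $X$ become equal at a later stage. In particular, two paths of
$X_\mu$ which are composable in $X$ are composable at a later stage.
Thus $\bigcup_\mu\P X_\mu$ is closed under composition, and it equals
$\P X$ by Proposition~\ref{colim}.

Let $f:A\to X$ be a morphism. Since $\lambda$ is $\kappa$-filtered, there
is $\mu<\lambda$ such that $f^0$ lifts to a map $g^0:A^0\to X_\mu^0$ and
$\P f$ takes its values in $\P X_\mu$. The resulting map
$\P g:\P A\to\P X_\mu$ is continuous, as $\P X_\mu$ is a subspace of
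$\P X$. The equations
\[
s(g(x))=g(s(x)),\qquad t(g(x))=g(t(x))\qquad(x\in\P A)
\]
hold in $X^0$, and there are at most $\kappa$ of them. After increasing
$\mu$, they hold in $X_\mu^0$. For composable $x$ and $y$, the path
$g(x)*g(y)$ is then defined, and it equals $g(x*y)$ because both have
image $f(x*y)$ in $\P X$. So $f$ factors through a morphism
$g:A\to X_\mu$.

Finally, two morphisms $A\to X_\mu$ which become equal in $X$ already
agree on paths. As $A$ has at most $\kappa$ states, they also agree on
states at some later stage.
\end{proof}

\section{$\Jg\cell\subset\Ip\cof\cap\cS$}\label{s:acyclic}

\begin{prop}\label{acyclic}
Every element of $\Jg\cof$ is an S-homotopy equivalence. Consequently
$\Jg\cell\subset\Ip\cof\cap\cS$.
\end{prop}

\begin{proof}
Let $i:A\to X$ belong to $\Jg\cof$. Lifting $i$ against the fibration
$A\to\mathbf 1$ gives $r:X\to A$ with $r\circ i=\Id_A$. The square
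\[
\xymatrix@C=5em{
A\ar[r]^-{\tau\circ i}\ar[d]_-{i}&\Path(X)\ar[d]^-{\pi}\\
X\ar[r]_-{(i\circ r,\,\Id_X)}\ar@{-->}[ru]&X\times X}
\]
commutes, both composites being $(i,i)$. It has a lift because $\pi$ is
a fibration. By Proposition~\ref{path}(1), $i\circ r\sim_S\Id_X$, so $i$
is an S-homotopy equivalence. The second assertion follows from
Propositions~\ref{path}(2) and~\ref{fib}(2).
\end{proof}

\section{The model structure and S-homotopy}\label{s:model}

\begin{thm}[Gaucher {\cite[Theorem~19.7]{G03}}]\label{main}
The category $\Flow$ has a model structure, cofibrantly generated by
$\Ip$ and $\Jg$, with the following properties.
\begin{enumerate}
\item Its class of weak equivalences is $\cS$.
\item Its class of fibrations is $\Jg\inj$.
\item Its class of cofibrations is $\Ip\cof$, which consists of the
retracts of elements of $\Ip\cell$.
\item All flows are fibrant.
\item A morphism $f$ is a fibration exactly when $\P f$ is a Serre
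fibration.
\item Two morphisms with the same cofibrant domain and the same codomain
are homotopic exactly when they are S-homotopic. In particular, for
cofibrant flows, being homotopy equivalent is the same as being
S-homotopy equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
The category is complete and cocomplete by Proposition~\ref{colim}. We
apply Theorem~\ref{kan} to $\cS$, $\Ip$ and $\Jg$. Its first hypothesis
holds because it holds for bijections and for weak homotopy
equivalences. The second follows from Proposition~\ref{small}, since
both $\Ip\cell$ and $\Jg\cell$ consist of cofibrations. The third is
Proposition~\ref{acyclic} and the fourth is Proposition~\ref{fib}(2).
This gives the model structure and (1)--(3). Assertions (4) and (5) are
Proposition~\ref{fib}(1).

For any flow $Y$, the morphism $\tau:Y\to\Path(Y)$ is a weak equivalence
and $\pi$ is a fibration. By Proposition~\ref{htpy}, two morphisms
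$f,g:X\to Y$ with $X$ cofibrant are homotopic if and only if $(f,g)$
factors through $\pi$. By Proposition~\ref{path}(1) this means
$f\sim_S g$, which proves (6).
\end{proof}

We also recover \cite[Corollary~19.8]{G03}.

\begin{cor}
For a synchronized morphism $f$ between cofibrant flows, the following
are equivalent:
\begin{enumerate}
\item $f$ is an S-homotopy equivalence;
\item every $\P_{\alpha,\beta}f$ is a homotopy equivalence;
\item every $\P_{\alpha,\beta}f$ is a weak homotopy equivalence;
\item $f\in\cS$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{path}(2) gives $(1)\Rightarrow(2)$, and
$(2)\Rightarrow(3)\Rightarrow(4)$ is immediate. Proposition~\ref{htpy}
and Theorem~\ref{main}(6) give $(4)\Rightarrow(1)$.
\end{proof}

\section{Concluding discussion}

The weak Hausdorff axiom was used only in the last paragraph of the
proof of Theorem~\ref{incl}, on which nothing else depends. Facts
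(T1)--(T3) also hold, with the appropriate Kelleyfication, for
$k$-spaces, for $\Delta$-generated spaces and for $\Delta$-Hausdorff
$\Delta$-generated spaces (see \cite[Section~2]{Gproper}). The same
proof therefore gives Theorem~\ref{main} in these three settings, the
last two of which are the standard examples for \cite{Grev}.

The cone says nothing about the homotopy type of the path space of a
pushout. For finer properties of the model structure, such as left
properness, we refer to the description of pushouts in \cite{Gproper}.

\begin{thebibliography}{99}

\bibitem{BM} R. Brown and S. A. Morris, \emph{Embeddings in contractible
or compact objects}, Colloq. Math. \textbf{38} (1978), 213--222.

\bibitem{DAT} L. Fajstrup, E. Goubault, E. Haucourt, S. Mimram and
M. Raussen, \emph{Directed algebraic topology and concurrency},
Springer, 2016.

\bibitem{G03} P. Gaucher, \emph{A model category for the homotopy theory
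of concurrency}, Homology Homotopy Appl. \textbf{5} (2003), 549--599;
arXiv:math/0308054.

\bibitem{Grev} P. Gaucher, \emph{Flows revisited: the model category
structure and its left determinedness}, Cah. Topol. G\'eom. Diff\'er.
Cat\'eg. \textbf{61} (2020); arXiv:1806.08197.

\bibitem{Gsix} P. Gaucher, \emph{Six model categories for directed
homotopy}, Categ. Gen. Algebr. Struct. Appl. \textbf{15} (2021);
arXiv:1904.04159.

\bibitem{Gproper} P. Gaucher, \emph{Left properness of flows}, Theory
Appl. Categ. \textbf{37} (2021); arXiv:1907.01454.

\bibitem{HM} S. Hartman and J. Mycielski, \emph{On the imbedding of
topological groups into connected topological groups}, Colloq. Math.
\textbf{5} (1958), 167--169.

\bibitem{Hovey} M. Hovey, \emph{Model categories}, Mathematical Surveys
and Monographs 63, Amer. Math. Soc., 1999.

\bibitem{Isaev} V. Isaev, \emph{On fibrant objects in model categories},
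Theory Appl. Categ. \textbf{33} (2018); arXiv:1312.4327.

\bibitem{Lewis} L. G. Lewis, \emph{The stable category and generalized
Thom spectra}, Ph.D. thesis, University of Chicago, 1978.

\bibitem{ML} S. Mac Lane, \emph{Categories for the working
mathematician}, second edition, Springer, 1998.

\bibitem{Quillen} D. Quillen, \emph{Homotopical algebra}, Lecture Notes
in Mathematics 43, Springer, 1967.

\bibitem{SS} S. Schwede and B. Shipley, \emph{Algebras and modules in
monoidal model categories}, Proc. London Math. Soc. \textbf{80} (2000),
491--511.

\end{thebibliography}

\end{document}
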